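\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tth}{\tilde\theta}

\begin{document}

\title{A short proof of the MacLean--Terwilliger characterizations of taut distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a bipartite distance-regular graph with diameter $D\ge4$ and valency $k\ge3$, and let $T$ be its subconstituent algebra with respect to a vertex. MacLean and Terwilliger bounded the local eigenvalues of $\Gamma$, described the thin irreducible $T$-modules with endpoint 2 and dimension $D-3$, and characterized the taut condition in three ways. We give a short proof of all these results. Two counting identities and a comparison of dimensions take the place of the theory of orthogonal polynomials in the original argument. We also prove directly that a taut or 2-homogeneous graph of odd diameter is an antipodal 2-cover, which the original argument quotes from earlier papers.
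\end{abstract}

\section{Introduction}

Let $\Gamma$ be a bipartite distance-regular graph with diameter $D\ge4$, valency $k\ge3$ and eigenvalues $\theta_0>\cdots>\theta_D$, and put $d=\lfloor D/2\rfloor$. (Sections 2 and 3 contain the basic definitions.) Fix a vertex $x$ and let $T$ be the corresponding subconstituent algebra \cite{Ter}. Our purpose is to simplify the proof of the results of MacLean and Terwilliger \cite{MT} on $T$ and the taut condition. We begin by recalling those results.

Form a graph on the $k_2$ vertices at distance 2 from $x$ by joining those that are at distance 2 in $\Gamma$. Its eigenvalues $\eta_1,\ldots,\eta_{k_2}$ are the \emph{local eigenvalues}. One can number them so that $\eta_1=p^2_{22}$ and $\eta_2=\cdots=\eta_k=b_3-1$. The first result is that $\tth_1\le\eta_i\le\tth_d$ for $i>k$, where
\[
\tth_n=-1-\frac{b_2b_3}{\theta_n^2-b_2}\qquad(n=1,d).
\]
This is Theorem \ref{bounds} below.

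Each thin irreducible $T$-module with endpoint 2 has a local eigenvalue, which is one of the $\eta_i$ with $i>k$. The second result describes the modules for which this is $\tth_1$, or $\tth_d$ with $D$ odd. It gives two orthogonal bases, their square norms, the transition matrix, the action of the adjacency matrix, and the multiplicity of the module. See Theorems \ref{module}--\ref{mult}.

For the remaining results put
\[
\Delta=(k-2)(c_3-1)-(c_2-1)p^2_{22},\qquad
\kappa_j=b_2(k-2)-(c_2-1)\theta_j^2 .
\]
MacLean \cite{M1} found the inequality
\begin{equation}\label{bfb}
b_3\kappa_1\kappa_d\ \ge\ b_1\Delta\,(\theta_1^2-b_2)(b_2-\theta_d^2).
\end{equation}
The graph is \emph{taut} if $\Delta\ne0$ and (\ref{bfb}) is an equality. By a theorem of Curtin \cite[Theorem 18]{C0}, $\Gamma$ is 2-homogeneous in Nomura's sense if and only if $\kappa_1=0$. We use that theorem only to attach a name to the case $\kappa_1=0$. With respect to $x$, the graph $\Gamma$ is called
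\begin{itemize}
\item \emph{spectrally taut} if $\eta_i\in\{\tth_1,\tth_d\}$ for all $i>k$;
\item \emph{2-thin} if all irreducible $T$-modules with endpoint 2 are thin;
\item \emph{algebraically taut} if all these modules are thin and have local eigenvalue $\tth_1$ or $\tth_d$.
\end{itemize}
The three characterizations are as follows. First, $\Gamma$ is taut exactly when $\Delta\neq0$ and $\Gamma$ is spectrally taut (Theorem \ref{char1}). Second, for odd $D$ one may replace ``spectrally'' by ``algebraically'' (Theorem \ref{char2}). Third, for odd $D$, $\Gamma$ is taut or 2-homogeneous exactly when it is a 2-thin antipodal 2-cover (Theorem \ref{char3}). In each case the condition may be imposed at one vertex or at all vertices.

The proof in \cite{MT}, like that of its sequel \cite{MT2}, develops four families of polynomials, with their orthogonality relations, a Christoffel--Darboux formula and lemmas on signs. It also draws on the description of the modules with endpoint 1 \cite{C1}, on two antipodality theorems \cite[Theorem 6.4]{M2}, \cite[Theorem 42]{C0}, and on a dimension formula \cite[Lemma 14.1]{Col}. We need none of this. Apart from the naming of the case $\kappa_1=0$, we assume only textbook facts.

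There are two main simplifications. In Theorem \ref{module} we take one sequence of vectors that is easy to raise and another that is easy to lower, and observe that they are proportional. This gives the module and the action on it at once, and a comparison of dimensions shows that no denominator vanishes. In Lemma \ref{antipodal} we obtain antipodality from a recurrence that is unchanged when the intersection array is read backwards.

Several ingredients come from earlier work. The norm computation in Section 4, the relation (\ref{prop}) and the use of traces in Section 6 are from \cite{MT}; they parallel the theory of tight graphs \cite{GT,JKT}. The two sequences of vectors were studied by Curtin \cite{C1}; see also \cite{MM}. For endpoint 1, the analogues of our counting identities and a related dimension argument appear in Terwilliger and Weng \cite[Sections 3, 5]{TW}. The recurrence in Lemma \ref{product} expresses MacLean's condition that an entrywise product of two primitive idempotents lie in the span of two primitive idempotents \cite{M1}. The idea that this condition determines the intersection numbers recursively is also his \cite{M2}. For other proofs of (\ref{bfb}) see the references in \cite[Section 6.3.2]{DKT}.

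\section{Preliminaries concerning bipartite distance-regular graphs}

The following notation is in force throughout.

\begin{definition}
Let $\Gamma$ be a bipartite distance-regular graph with vertex set $X$, distance function $\partial$, diameter $D\ge4$ and valency $k\ge3$. Write $\Gamma_i(y)$ for the set of vertices at distance $i$ from $y$, and $k_i$ for its size. The intersection numbers are $p^h_{ij}$, $b_i$, $c_i$, with $c_0=b_D=0$. The distance matrices are $A_i$, with $A_i=0$ for $i>D$. Put $A=A_1$ and $J=\sum_iA_i$, and let $M$ be the algebra generated by $A$. Let $E_j$ be the primitive idempotent for the eigenvalue $\theta_j$, and $m_j$ its rank. We regard $V=\C^X$ as the space of functions on $X$, with the usual Hermitian inner product and standard basis $\{\hat y\}_{y\in X}$.
\end{definition}

The facts in this paragraph and the next are in \cite[Chapter 4]{BCN}. We have
\[
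b_i+c_i=k,\qquad k_i=\frac{b_0\cdots b_{i-1}}{c_1\cdots c_i},\qquad
A^2=kI+c_2A_2,\qquad \theta_{D-j}=-\theta_j .
\]
Thus $k=\theta_0>\theta_1>\theta_d\ge0$, and $\theta_d=0$ exactly when $D$ is even. For $1\le j\le D-1$ we have $\theta_d^2\le\theta_j^2\le\theta_1^2$. Since $D\ge4$ we have $b_2\ge c_2$, so $b_2\ge2$.

For a sequence $u=(u_0,\ldots,u_D)$ define $(Bu)_i=c_iu_{i-1}+b_iu_{i+1}$. For any vertex $z$, the matrix $A$ sends the function $y\mapsto u_{\partial(y,z)}$ to the function $y\mapsto(Bu)_{\partial(y,z)}$. The \emph{cosine sequence} $\sigma$ of $\theta=\theta_j$ is determined by $\sigma_0=1$ and $B\sigma=\theta\sigma$. It satisfies $\sigma_D\ne0$ and
\begin{equation}\label{idem}
E_j=\frac{m_j}{|X|}\sum_{i=0}^D\sigma_iA_i .
\end{equation}

We shall work with the differences $\delta_i=\sigma_i-\sigma_{i+2}$ $(0\le i\le D-2)$. Since $b_i+c_i=k$, the equation $B\sigma=\theta\sigma$ gives $\sigma_1=\theta/k$ and
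\begin{equation}\label{diff}
k\sigma_{i-1}-\theta\sigma_i=b_i\delta_{i-1},\qquad
\theta\sigma_i-k\sigma_{i+1}=c_i\delta_{i-1}\qquad(1\le i\le D-1).
\end{equation}

\begin{lemma}\label{delta}
For every eigenvalue $\theta$,
\[
\delta_0=\frac{k^2-\theta^2}{kb_1},\qquad
\delta_1=\frac{\theta}{b_2}\,\delta_0,\qquad
\delta_2=\frac{\theta^2-b_2}{b_2b_3}\,\delta_0 .
\]
Moreover $\theta_1^2>b_2>\theta_d^2$.
\end{lemma}

\begin{proof}
From (\ref{diff}) we get $b_1\delta_0=k-\theta^2/k$, $\theta\delta_0=b_2\delta_1$ and $\theta\delta_1=\delta_0+b_3\delta_2$. These give the formulas. In $\sum_jE_j=I$ the coefficients of $A_2$ and $A_4$ are both zero. Subtracting one from the other, we find
\[
\sum_{j=1}^{D-1}m_j(k^2-\theta_j^2)(\theta_j^2-b_2)=0 .
\]
So $b_2$ is an average of $\theta_1^2,\ldots,\theta_{D-1}^2$ with positive weights, and these numbers are not all equal.
\end{proof}

\section{The subconstituent algebra}

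Fix $x\in X$. Let $E_i^*$ be the orthogonal projection of $V$ onto the functions supported on $\Gamma_i(x)$, and let $s_i$ be the characteristic vector of $\Gamma_i(x)$. The algebra $T$ is generated by $A$ and the $E_i^*$. It contains
\[
R=\sum_iE^*_{i+1}AE_i^*,\qquad L=R^t,
\]
and $A=R+L$. A \emph{$T$-module} is a $T$-invariant subspace of $V$. The generators of $T$ are real and symmetric, so $V$ is an orthogonal direct sum of irreducible $T$-modules. An irreducible module $W$ is \emph{thin} if $\dim E_i^*W\le1$ for all $i$. Its \emph{endpoint} is the least $i$ with $E_i^*W\ne0$.

Put $U=\{v\in E_2^*V: Lv=0\}$, so that
\[
E_2^*V=RE_1^*V\oplus U\qquad\mbox{(orthogonal direct sum)}.
\]
Since $Rs_1=c_2s_2$, we have $Jv=0$ for $v\in U$.

\begin{lemma}\label{U}
The following (i), (ii) hold.
\begin{description}
\item[(i)] On $E_1^*V$ we have $LR=b_2I+(c_2-1)E_1^*J$. This map is invertible, and $\dim U=k_2-k=k(b_2-1)/c_2>0$.
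\item[(ii)] Decompose $V$ as an orthogonal direct sum of irreducible $T$-modules. Then $U$ is the direct sum of the spaces $E_2^*W$, where $W$ runs over the summands with endpoint 2.
\end{description}
\end{lemma}

\begin{proof}
(i) A vertex of $\Gamma_1(x)$ has $k-1$ neighbours in $\Gamma_2(x)$, and two such vertices have $c_2-1$ common neighbours there. This gives the formula. It shows that $LR$ is positive definite on $E_1^*V$, so $\dim RE_1^*V=k$.

(ii) If $W$ has endpoint 2 then $LE_2^*W=0$, so $E_2^*W\subseteq U$. It remains to show that irreducible modules with endpoint 0 or 1 are orthogonal to $U$.

For $a\in\Gamma_1(x)$ let $S_a$ be spanned by the characteristic vectors of the sets $\Gamma_i(x)\cap\Gamma_j(a)$, $|i-j|=1$. These sets partition $X$. A vertex of $\Gamma_{i+1}(x)\cap\Gamma_i(a)$ has $c_i$ neighbours in $\Gamma_i(x)\cap\Gamma_{i-1}(a)$, has $b_{i+1}$ in $\Gamma_{i+2}(x)\cap\Gamma_{i+1}(a)$, and has the rest in $\Gamma_i(x)\cap\Gamma_{i+1}(a)$. The same holds with $x$ and $a$ exchanged, so $S_a$ is a $T$-module. It is orthogonal to $U$, because $E_2^*S_a$ is spanned by $R\hat a$ and $s_2$. The module $\sum_aS_a$ contains $E_0^*V+E_1^*V$, and hence contains every irreducible module with endpoint 0 or 1.
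\end{proof}

\section{The local eigenvalues}

Let $\breve A$ and $F$ be the restrictions of $E_2^*A_2$ and $E_2^*A_4$ to $E_2^*V$. The local eigenvalues are the eigenvalues of $\breve A$, and $I+\breve A+F$ is the all-ones matrix on $\Gamma_2(x)$.

Take $a\in\Gamma_1(x)$ and $z\in\Gamma_2(x)$. The number of neighbours of $a$ in $\Gamma_2(x)\cap\Gamma_4(z)$ is 0 if $a,z$ are adjacent, and $b_3$ otherwise. Hence
\[
FR\hat a=b_3(s_2-R\hat a).
\]
So $RE_1^*V$ is invariant under $F$. On this space $F$ has the eigenvalue $q=b_2b_3/c_2$, with eigenvector $s_2$, and the eigenvalue $-b_3$, with multiplicity $k-1$. The corresponding eigenvalues of $\breve A$ are $p^2_{22}=k_2-1-q$ and $b_3-1$. It follows that $U$ is invariant under $F$, that $\breve A=-I-F$ on $U$, and that the eigenvalues of $\breve A$ on $U$ are $\eta_{k+1},\ldots,\eta_{k_2}$.

\begin{definition}
For real $\eta$ put
\[
U_\eta=\{v\in U:\breve Av=\eta v\},\qquad
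\gamma_\eta(t)=b_2b_3+(\eta+1)(t-b_2).
\]
If $W$ is a thin irreducible $T$-module with endpoint 2, then $E_2^*W\subseteq U_\eta$ for a unique $\eta$, the \emph{local eigenvalue} of $W$. Call $n$ \emph{admissible} if $n=1$, or if $n=d$ and $D$ is odd.
\end{definition}

Note that
\begin{equation}\label{ends}
\gamma_\eta(\theta_1^2)=(\theta_1^2-b_2)(\eta-\tth_1),\qquad
\gamma_\eta(\theta_d^2)=(b_2-\theta_d^2)(\tth_d-\eta).
\end{equation}

\begin{theorem}\label{bounds}
Let $v$ be a nonzero vector in $U_\eta$. Then
\begin{equation}\label{norm}
\|E_jv\|^2=\frac{m_j(k^2-\theta_j^2)\,\gamma_\eta(\theta_j^2)}{|X|\,kb_1b_2b_3}\,\|v\|^2\qquad(0\le j\le D),
\end{equation}
and the following (i)--(iii) hold.
\begin{description}
\item[(i)] $\tth_1\le\eta\le\tth_d$.
\item[(ii)] If $\eta=\tth_n$ with $n$ admissible, then $E_jv=0$ exactly for $j\in\{0,n,D-n,D\}$, and $\dim Mv=D-3$.
\item[(iii)] In all other cases $\dim Mv>D-3$.
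\end{description}
\end{theorem}

\begin{proof}
Since $Fv=-(\eta+1)v$, equation (\ref{idem}) gives
\[
\langle E_jv,v\rangle=\frac{m_j}{|X|}\bigl(1+\eta\sigma_2-(\eta+1)\sigma_4\bigr)\|v\|^2
=\frac{m_j}{|X|}\bigl(\delta_0+(\eta+1)\delta_2\bigr)\|v\|^2 .
\]
By Lemma \ref{delta} this is (\ref{norm}). Therefore both numbers in (\ref{ends}) are nonnegative, which proves (i).

The function $\gamma_\eta$ is affine and not identically zero, so it is positive strictly between $\theta_d^2$ and $\theta_1^2$. Thus, for $1\le j\le D-1$, we have $E_jv=0$ if and only if $\eta=\tth_n$ and $j\in\{n,D-n\}$ for some $n\in\{1,d\}$. Here $n\ne D-n$ precisely when $n$ is admissible. Also $E_0v=E_Dv=0$. The nonzero vectors $E_jv$ form a basis of $Mv$, so (ii) and (iii) follow.
\end{proof}

\section{The $T$-modules with endpoint 2 and dimension $D-3$}

In the next two theorems $n$ is admissible, the $\delta_i$ belong to $\theta=\theta_n$, and $v$ is a nonzero vector in $U_{\tth_n}$. We write $v_i=E^*_{i+2}A_iv$.

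\begin{theorem}\label{module}
The following (i)--(iii) hold.
\begin{description}
\item[(i)] None of $\delta_0,\ldots,\delta_{D-2}$ is zero.
\item[(ii)] $Mv$ is a thin irreducible $T$-module with endpoint 2 and local eigenvalue $\tth_n$. It has the orthogonal basis $v_0,\ldots,v_{D-4}$, and $v_{D-3}=0$.
\item[(iii)] $Av_i=c_{i+1}v_{i+1}+\omega_iv_{i-1}$ for $0\le i\le D-4$, where $\omega_0=0$ and
\[
\omega_i=b_{i+3}\,\frac{\delta_{i-1}\delta_{i+2}}{\delta_i\delta_{i+1}}\qquad(1\le i\le D-4).
\]
\end{description}
\end{theorem}

\begin{proof}
Put $w_i=E^*_{i+2}A_{i+4}v$. We first show that
\begin{equation}\label{ladder}
Rv_i=c_{i+1}v_{i+1}\quad(0\le i\le D-4),\qquad
Lw_i=b_{i+3}w_{i-1}\quad(1\le i\le D-4).
\end{equation}
Let $y\in\Gamma_2(x)$. By the triangle inequality, the number of neighbours of a vertex $z\in\Gamma_{i+3}(x)$ in $\Gamma_{i+2}(x)\cap\Gamma_i(y)$ is $c_{i+1}$ if $\partial(y,z)=i+1$, and 0 otherwise. Likewise, the number of neighbours of a vertex $z\in\Gamma_{i+1}(x)$ in $\Gamma_{i+2}(x)\cap\Gamma_{i+4}(y)$ is $b_{i+3}$ if $\partial(y,z)=i+3$, and 0 otherwise. Multiplying by $v(y)$ and summing over $y$ gives (\ref{ladder}).

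The distance between a vertex of $\Gamma_2(x)$ and a vertex of $\Gamma_{i+2}(x)$ is $i$, $i+2$ or $i+4$. So applying $E^*_{i+2}$ to $Jv=0$ and to $E_nv=0$ yields
\begin{equation}\label{two}
v_i+E^*_{i+2}A_{i+2}v+w_i=0,\qquad
\sigma_iv_i+\sigma_{i+2}E^*_{i+2}A_{i+2}v+\sigma_{i+4}w_i=0 .
\end{equation}
For $i=D-3$ the terms in $w_i$ are absent. Set $\delta_{D-1}=0$ and eliminate the middle term:
\begin{equation}\label{prop}
\delta_iv_i=\delta_{i+2}w_i\qquad(0\le i\le D-3).
\end{equation}

Let $\ell\ge0$ be least such that $\delta_{\ell+2}=0$; then $\ell\le D-3$. Since $0<\theta<k$, Lemma \ref{delta} shows that $\delta_0,\delta_1\ne0$. Hence $\delta_0,\ldots,\delta_{\ell+1}$ are nonzero. By (\ref{prop}) we have $v_\ell=0$, and $w_i$ is a nonzero multiple of $v_i$ for $i<\ell$. Now (\ref{ladder}) gives $Lv_i=\omega_iv_{i-1}$ for $1\le i<\ell$, while $Lv_0=Lv=0$. Thus the span $W$ of $v_0,\ldots,v_{\ell-1}$ is invariant under $R$, $L$ and each $E_i^*$. It is therefore a $T$-module containing $v$. By Theorem \ref{bounds}(ii),
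\[
D-3=\dim Mv\le\dim W\le\ell\le D-3 .
\]
So $\ell=D-3$, and $v_0,\ldots,v_{D-4}$ is a basis of $W=Mv$. This proves (i) and (iii). The $v_i$ have disjoint supports, so they are orthogonal. A nonzero submodule of $W$ contains some $v_i$, and applying $R$ and $L$ shows that it contains them all. This proves (ii).
\end{proof}

Let $p_r$ be the polynomial of degree $r$ with $p_r(A)=A_r+A_{r-2}+A_{r-4}+\cdots$, and put
\[
g_i=\delta_i^{-1}(\delta_ip_i+\delta_{i-2}p_{i-2}+\cdots)\qquad(0\le i\le D-4).
\]
Both sums run over nonnegative indices.

\begin{theorem}\label{bases}
The vectors $E_jv$ with $j\notin\{0,n,D-n,D\}$ form a second orthogonal basis of $Mv$. For these $j$ and for $0\le i\le D-4$,
\begin{align*}
\|E_jv\|^2&=\frac{m_j(k^2-\theta_j^2)(\theta^2-\theta_j^2)}{|X|\,kb_1(\theta^2-b_2)}\,\|v\|^2,\\
\|v_i\|^2&=\frac{b_2b_3\cdots b_{i+3}}{c_1c_2\cdots c_i}\,\frac{\delta_{i+2}}{(\theta^2-b_2)\,\delta_i}\,\|v\|^2,\\
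v_i&=g_i(A)v=\sum_j g_i(\theta_j)E_jv .
\end{align*}
\end{theorem}

\begin{proof}
The statements on $E_jv$ are Theorem \ref{bounds} with $\eta=\tth_n$. For $i\ge1$,
\[
c_i\|v_i\|^2=\langle Rv_{i-1},v_i\rangle=\langle v_{i-1},Lv_i\rangle=\omega_i\|v_{i-1}\|^2 .
\]
Induction gives the second formula, the case $i=0$ being Lemma \ref{delta}.

Read terms with a negative index as zero. Since $E_0^*Mv=E_1^*Mv=0$, we have $A_rv=v_r+E_r^*A_rv+w_{r-4}$, where the middle term is absent for $r<2$. By (\ref{two}) this equals $(v_r-w_{r-2})-(v_{r-2}-w_{r-4})$. Hence $p_r(A)v=v_r-w_{r-2}$, and (\ref{prop}) gives $\delta_rp_r(A)v=\delta_rv_r-\delta_{r-2}v_{r-2}$. Sum this over $r=i,i-2,\ldots$ to get the last formula.
\end{proof}

\begin{remark}
In \cite[Section 13]{MT} these formulas are written in terms of the numbers $p_i(\theta)$. To pass between the two notations, substitute $p_i(\theta)=\frac{b_2\cdots b_{i+1}}{c_1\cdots c_i}\,\delta_i/\delta_0$.
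\end{remark}

\begin{theorem}\label{mult}
The following (i), (ii) hold.
\begin{description}
\item[(i)] Let $W$ be an irreducible $T$-module with endpoint 2, and let $v$ be a nonzero vector in $E_2^*W\cap U_\eta$. Then $\dim W\le D-3$ if and only if $\eta=\tth_n$ for an admissible $n$. In that case $W=Mv$, so Theorems \ref{module} and \ref{bases} describe $W$.
\item[(ii)] Let $n$ be admissible. The thin irreducible $T$-modules with endpoint 2 and local eigenvalue $\tth_n$, if there are any, form one isomorphism class. Their multiplicity in $V$ is the number of $i>k$ with $\eta_i=\tth_n$.
\end{description}
\end{theorem}

\begin{proof}
(i) We have $Mv\subseteq W$. If $\eta=\tth_n$ with $n$ admissible, then $Mv$ is a $T$-module of dimension $D-3$, so it equals $W$. Otherwise $\dim W>D-3$ by Theorem \ref{bounds}(iii).

(ii) In the basis $v_0,\ldots,v_{D-4}$, the matrices of $A$ and the $E_i^*$ depend only on $n$. Conversely, an isomorphism preserves thinness, the endpoint and the local eigenvalue. In Lemma \ref{U}(ii) each $E_2^*W$ is invariant under $\breve A$, so $U_{\tth_n}$ is the direct sum of the spaces $E_2^*W\cap U_{\tth_n}$. By (i), such a space has dimension 1 if $W$ is in the class, and is zero otherwise.
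\end{proof}

\section{Taut graphs and the local eigenvalues}

Let $G_j$ be the restriction of $b_2b_3I-(\theta_j^2-b_2)F$ to $U$. It acts on $U_\eta$ as the scalar $\gamma_\eta(\theta_j^2)$. By (\ref{ends}) and Theorem \ref{bounds}(i), the operators $G_1$, $G_d$ and $G_1G_d$ are positive semidefinite. Also, $G_1G_d=0$ exactly when $\Gamma$ is spectrally taut with respect to $x$.

\begin{lemma}\label{trace}
We have $\tr G_j=kb_3\kappa_j/c_2$ and
\[
\tr(G_1G_d)=\frac{kb_3}{c_2(b_2-1)}\Bigl(b_3\kappa_1\kappa_d-b_1\Delta(\theta_1^2-b_2)(b_2-\theta_d^2)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $t_r$ be the trace of $F^r$ on $U$. On $E_2^*V$, the matrix $F$ is the adjacency matrix of a $q$-regular graph, so $F$ and $F^2$ have traces 0 and $k_2q$. Removing the eigenvalues on $RE_1^*V$, we get
\begin{align*}
t_0&=k(b_2-1)/c_2,\\
t_1&=b_1b_3-q=kb_3(c_2-1)/c_2,\\
t_2&=k_2q-q^2-b_1b_3^2=kb_3\bigl(b_1(b_2-b_3)-b_3(c_2-1)^2\bigr)/c_2^2 .
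\end{align*}
The last line uses $b_2^2+b_1c_2^2=k\bigl(b_1+(c_2-1)^2\bigr)$. The formula for $\tr G_j=b_2b_3t_0-(\theta_j^2-b_2)t_1$ follows.

Substituting $c_3-1=b_1-b_3$ and $c_2p^2_{22}=kb_1-c_2-b_2b_3$ in the definition of $\Delta$ gives
\[
c_2\Delta=(b_2-1)(b_2-b_3)-b_3(c_2-1)^2 .
\]
Since $b_2-1+c_2=b_1$, we obtain $t_0t_2-t_1^2=k^2b_1b_3\Delta/c_2^2$. Now use the identity
\[
t_0\tr(G_1G_d)=\tr G_1\,\tr G_d-(\theta_1^2-b_2)(b_2-\theta_d^2)(t_0t_2-t_1^2).\qedhere
\]
\end{proof}

\begin{theorem}\label{char1}
Inequality (\ref{bfb}) holds, and the following (i)--(iv) are equivalent.
\begin{description}
\item[(i)] Equality holds in (\ref{bfb}).
\item[(ii)] $\Gamma$ is spectrally taut with respect to every vertex.
\item[(iii)] $\Gamma$ is spectrally taut with respect to some vertex.
\item[(iv)] $\Gamma$ is taut or 2-homogeneous.
\end{description}
In particular, $\Gamma$ is taut if and only if $\Delta\ne0$ and (ii) holds, and if and only if $\Delta\neq0$ and (iii) holds.
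\end{theorem}

\begin{proof}
By Lemma \ref{trace}, inequality (\ref{bfb}) says that $\tr(G_1G_d)\ge0$, and equality says that $G_1G_d=0$. Since (\ref{bfb}) does not involve $x$, conditions (i)--(iii) are equivalent.

A taut graph satisfies (i) by definition. If $\kappa_1=0$ then $\tr G_1=0$, so $G_1=0$ and (i) holds. Conversely, suppose (i) holds and $\Gamma$ is not taut. Then $\Delta=0$, so $\kappa_1\kappa_d=0$. We have $\kappa_1\ge0$ because $\tr G_1\ge0$, and clearly $\kappa_1\le\kappa_d$. Hence $\kappa_1=0$.
\end{proof}

\section{Taut graphs and the subconstituent algebra}

In this section $D$ is odd, so that both 1 and $d$ are admissible.

\begin{theorem}\label{char2}
Assume $D$ is odd. Then $\Gamma$ is spectrally taut with respect to $x$ if and only if it is algebraically taut with respect to $x$. Consequently the following (i)--(iii) are equivalent.
\begin{description}
\item[(i)] $\Gamma$ is taut.
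\item[(ii)] $\Delta\ne0$ and $\Gamma$ is algebraically taut with respect to every vertex.
\item[(iii)] $\Delta\ne0$ and $\Gamma$ is algebraically taut with respect to some vertex.
\end{description}
\end{theorem}

\begin{proof}
Suppose $\Gamma$ is spectrally taut with respect to $x$, and let $W$ be irreducible with endpoint 2. The space $E_2^*W\subseteq U$ contains an eigenvector of $\breve A$, and its eigenvalue is $\tth_1$ or $\tth_d$. By Theorem \ref{mult}(i), $W$ is thin with that local eigenvalue. The converse follows from Lemma \ref{U}(ii). Now apply Theorem \ref{char1}.
\end{proof}

For the next two lemmas, assume that $\Gamma$ is spectrally taut with respect to $x$. Since $U\ne0$, we can choose $n,r\in\{1,d\}$, possibly equal, such that
\[
U=U_{\tth_n}+U_{\tth_r},\qquad U_{\tth_n}\ne0,\qquad U_{\tth_r}\ne0 .
\]
Let $\sigma$ and $\rho$ be the cosine sequences of $\theta=\theta_n$ and $\xi=\theta_r$, and put $h_i=\sigma_i\rho_i$.

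\begin{lemma}\label{product}
There are scalars $\alpha,\beta$ such that $B^2h=\alpha Bh+\beta h$.
\end{lemma}

\begin{proof}
Fix $z\in X$ and define $\varphi(y)=\sigma_{\partial(y,z)}$ and $\psi(y)=\rho_{\partial(y,z)}$. Write $\varphi_i=E_i^*\varphi$ and $\psi_i=E_i^*\psi$. By (\ref{idem}), $\varphi\in E_nV$ and $\psi\in E_rV$. So by Theorem \ref{bounds}(ii), $\varphi$ is orthogonal to $U_{\tth_n}$ and $\psi$ is orthogonal to $U_{\tth_r}$.

Write $\varphi_2=Ru+v$ with $u\in E_1^*V$ and $v\in U$. Then $v$ is orthogonal to $U_{\tth_n}$, hence lies in $U_{\tth_r}$, and hence is orthogonal to $\psi_2$. Since $L\varphi_2=LRu$, we get
\[
\langle\varphi_2,\psi_2\rangle=\langle u,L\psi_2\rangle=\langle(LR)^{-1}L\varphi_2,\,L\psi_2\rangle ,
\]
where the inverse is taken on $E_1^*V$. By Lemma \ref{U}(i) this inverse is a linear combination of $I$ and $E_1^*J$. The equation $A\varphi=\theta\varphi$, read at $x$ and on $\Gamma_1(x)$, gives
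\[
\langle\varphi_1,s_1\rangle=\theta\varphi(x),\qquad L\varphi_2=\theta\varphi_1-\varphi(x)s_1,
\]
and similarly for $\psi$ and $\xi$. Substituting, we find that $\langle\varphi_2,\psi_2\rangle$ is a linear combination of $\langle\varphi_1,\psi_1\rangle$ and $\varphi(x)\psi(x)$, with coefficients that do not depend on $z$.

Let $i=\partial(x,z)$. The pointwise product $\varphi\psi$ is the function $y\mapsto h_{\partial(y,z)}$. Applying $I$, $A$ and $c_2A_2=A^2-kI$ to it and evaluating at $x$ gives
\[
\varphi(x)\psi(x)=h_i,\qquad
\langle\varphi_1,\psi_1\rangle=(Bh)_i,\qquad
c_2\langle\varphi_2,\psi_2\rangle=(B^2h)_i-kh_i .
\]
As $z$ varies, $i$ takes all values $0,\ldots,D$, and the lemma follows.
\end{proof}

Recall that $\Gamma$ is an \emph{antipodal 2-cover} if $k_D=1$.

\begin{lemma}\label{antipodal}
We have $c_i=b_{D-i}$ for $0\le i\le D$. Hence $\Gamma$ is an antipodal 2-cover.
\end{lemma}

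\begin{proof}
Our data satisfy $c_0=0$, $b_i+c_i=k$, $b_i>0$ for $i<D$, $\sigma_0=\rho_0=1$, and
\begin{equation}\label{system}
B\sigma=\theta\sigma,\qquad B\rho=\xi\rho,\qquad B^2h=\alpha Bh+\beta h .
\end{equation}
The reversed data
\[
c_i'=b_{D-i},\qquad b_i'=c_{D-i},\qquad
\sigma_i'=\sigma_{D-i}/\sigma_D,\qquad \rho_i'=\rho_{D-i}/\rho_D,
\]
with $B'$ and $h'$ formed from them, satisfy the same conditions with the same $\theta,\xi,\alpha,\beta$. For $1\le i\le D-1$ the first two equations in (\ref{system}) imply
\begin{equation}\label{key}
\begin{split}
k(Bh)_i-\theta\xi h_i&=b_ic_i(\sigma_{i-1}-\sigma_{i+1})(\rho_{i-1}-\rho_{i+1})\\
&=\frac{c_i}{b_i}\,(k\sigma_{i-1}-\theta\sigma_i)(k\rho_{i-1}-\xi\rho_i).
\end{split}
\end{equation}
For the first equality, expand after substituting $k=c_i+b_i$ and $\theta\xi h_i=(B\sigma)_i(B\rho)_i$. The second is (\ref{diff}). The same identity holds for the reversed data.

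We prove $c_i=c_i'$ by induction; it is clear for $i=0$ and $i=D$. Let $1\le i\le D-1$ and suppose $c_j=c'_j$ for all $j<i$. Then $\sigma_j$, $\rho_j$, $h_j$ agree with their primed versions for $j\le i$, and $(Bh)_j$ does so for $j<i$. The last equation in (\ref{system}), at index $i-1$, now gives $(Bh)_i=(B'h')_i$. The two factors that multiply $c_i/b_i$ in (\ref{key}) are nonzero by (\ref{diff}) and Theorem \ref{module}(i), which applies because $U_{\tth_n}$ and $U_{\tth_r}$ are nonzero. Therefore $c_i/b_i=c_i'/b_i'$, and so $c_i=c_i'$.

Finally, $k_D=b_0\cdots b_{D-1}/(c_1\cdots c_D)=1$.
\end{proof}

\begin{theorem}\label{char3}
Assume $D$ is odd. The following (i)--(iii) are equivalent.
\begin{description}
\item[(i)] $\Gamma$ is taut or 2-homogeneous.
\item[(ii)] $\Gamma$ is an antipodal 2-cover and is 2-thin with respect to every vertex.
\item[(iii)] $\Gamma$ is an antipodal 2-cover and is 2-thin with respect to some vertex.
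\end{description}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) By Theorem \ref{char1}, $\Gamma$ is spectrally taut with respect to every vertex. Apply Theorem \ref{char2} and Lemma \ref{antipodal}.

(ii)$\Rightarrow$(iii) This is immediate.

(iii)$\Rightarrow$(i) Let $\Gamma$ be 2-thin with respect to $x$. A geodesic from a vertex $y$ to $x$ extends to one of length $D$, which must end at the unique vertex of $\Gamma_D(y)$. So $A_D\in T$ is a permutation matrix that carries $E_i^*V$ onto $E_{D-i}^*V$.

Let $W$ be an irreducible $T$-module with endpoint 2. From $E_0^*W=E_1^*W=0$ we get $E_D^*W=E_{D-1}^*W=0$. Since $W$ is thin, $\dim W\le D-3$. By Theorem \ref{mult}(i) its local eigenvalue is $\tth_1$ or $\tth_d$. Thus $\Gamma$ is algebraically taut with respect to $x$, and (i) follows from Theorems \ref{char2} and \ref{char1}.
\end{proof}

\end{document}
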